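# Hölder stability at analytic potentials for frequency-domain and time-domain inverse boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a real potential in a bounded domain of $\mathbf R^m$, $m\ge3$. The data are the Dirichlet-to-Neumann maps at two frequencies, the map at one non-real frequency, or the response of the heat equation on an arbitrarily short time interval. We prove that these problems are Hölder stable at every potential that is analytic on the closed convex hull of the domain. The competing potential is only assumed to be bounded. For entire potentials the exponent is $1/2$, which is sharp for the frequency data. With a single real frequency the result fails even at the zero potential.

## 1 Introduction

This paper compares boundary data of different types by the accuracy with which they determine a medium. Katchalov, Kurylev, Lassas and Mandache [KKLM] proved that the spectral, frequency-domain and time-domain data determine one another. For a potential in a Euclidean domain one frequency already gives uniqueness [SU]. The stability, however, is only logarithmic [Al], [No]. Mandache [Ma] showed that this cannot be improved under finite smoothness bounds, and Isaev [Isa] showed that whole intervals of frequencies do not help (see also [KRS]). Better estimates are known when the frequency grows [Is], or when the perturbation is strongly restricted. Examples are finite-dimensional families [AV], special radial families [DKN], and low Fourier modes under super-exponential decay of the Fourier coefficients [LTS]. Hohage and Weidling [HW] require more smoothness of the true medium than of its competitor, and obtain logarithmic rates. We show that, once two frequencies are used, the stability is governed by the *smoother* of the two potentials. If one of them is analytic, the exponential instability disappears, however rough the other one is.

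Let $\Omega\subset\mathbf R^m$, $m\ge3$, be a smooth bounded domain of diameter $D$, with $0\in\Omega$. For a real $q\in L^\infty(\Omega)$ and $z\in\mathbf C$ consider

$$(-\Delta+q)u=zu\quad\text{in }\Omega. \tag{1}$$

When $z$ is not a Dirichlet eigenvalue, let $\Lambda^q_z:u|_{\partial\Omega}\mapsto\partial_\nu u|_{\partial\Omega}$. Let $R^h_q$ be the corresponding map for the equation $(\partial_t-\Delta+q)U=0$, $U|_{t=0}=0$, on $\Sigma=\partial\Omega\times(0,t_0)$.

We compare $q$ with a fixed real potential $q_0$. The difference $f=q-q_0$ is extended by zero, and its Sobolev norms are taken in $\mathbf R^m$. Whenever both maps are defined, put

$$\delta(z)=\|\Lambda^q_z-\Lambda^{q_0}_z\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}.$$

The error $\delta$ in the data has one of the following meanings.

**Frequency-domain data:**

i. $\delta=\delta(z_1)+\delta(z_2)$, for fixed $z_1\ne z_2$.

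ii. $\delta=\delta(z)$, for one fixed non-real $z$.

**Time-domain data:**

iii. $\delta$ is the norm of $R^h_q-R^h_{q_0}$ from $H^{1/2,1/4}(\Sigma)$ to its dual, for a fixed $t_0>0$.

The main theorem is the following.

**Theorem 1** *Let $0<\sigma\le4D$, and let $q_0$ extend holomorphically to a neighbourhood of $\{x\in\mathbf C^m:\operatorname{dist}(x,\operatorname{conv}\Omega)\le\sigma\}$. For each of the data i.–iii. and each $M>0$ there is $C$ such that*

$$\|q-q_0\|_{H^{-2}}\le C\delta^{\theta},\qquad\theta=\frac{\sigma}{\sigma+4D}, \tag{2}$$

*for all real $q$ with $\|q\|_{L^\infty}\le M$. In particular, $\theta=1/2$ is admissible when $q_0$ is entire.*

Every potential that is real-analytic near the closed convex hull of $\Omega$ satisfies the hypothesis for some $\sigma$. Thus any potential bounded by $M$ that fits its data is a Hölder-accurate reconstruction, with no smoothness penalty. If $q$ is also bounded in a Hölder space, interpolation gives a power estimate in $L^\infty(\Omega)$.

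The constant depends on $q_0$, so there is no conflict with the real examples of [Ma], [Isa], in which both potentials vary. The complex examples of [Isa] show that (2) is false for complex $q$, already at $q_0=0$. The exponent and the second frequency are also essential.

**Theorem 2** *Let $q_0=0$. In each of the following cases there are real potentials $q_\nu$, $\nu\to\infty$, bounded in $L^\infty(\Omega)$, with the stated properties.*

*(a) For every $z$ outside the Dirichlet spectrum of $-\Delta$, one has $\delta(z)\le C_z\nu^{-4}$ for large $\nu$, while $\|q_\nu\|_{H^{-2}}\ge c\nu^{-2}$.*

*(b) If $\Omega$ is the unit ball, one has $\delta(0)\le Ce^{-\nu/4}$, while $\|q_\nu\|_{H^{-2}}\ge c\nu^{-3}$.*

Theorem 1 is a nonlinear effect. A rapid oscillation of $f$ is exponentially small in the linearized data, but its square is not. At one frequency this quadratic contribution can be cancelled by a slowly varying change of $q$. We show that it cannot be cancelled at two frequencies at once. The quadratic term that we use is of the kind found in small-amplitude homogenization [Ta]. A quadratic bound for the low Fourier modes also appears in Lin's proof of rigidity of the Euclidean metric [Li]. Our method uses the Euclidean principal part and data on the whole boundary. It does not cover the general metrics of [KKLM].

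In Section 2 we construct solutions for $q_0$, and in Section 3 we expand Green's identity to second order. Theorem 1 is proved in Section 4. Section 5 treats non-analytic $q_0$, data at one frequency, and the acoustic equation. Appendix 1 contains a representation formula for analytic functions, and Appendix 2 the proof of Theorem 2.

## 2 Exponential solutions for the reference potential

Dot products in $\mathbf C^m$ are bilinear, and $|\cdot|$ is the Hermitian norm. Fix a compact convex set $K\subset\mathbf R^m$ whose interior contains $\overline\Omega$ and whose support function is smooth outside the origin. Let $\omega$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\omega(0)=0$. For $\xi\in\mathbf C^m$ and $s=0,1,\dots$ put

$$H(\xi)=\max_{x\in K}\log|e^{i\xi\cdot x}|\ge0,\qquad\Phi_s(\xi)=H(\xi)+\omega(|\xi|)+s\log(1+|\xi|).$$

Let $\mathcal A_s$ be the Banach space of functions on $K$ of the form

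$$g(x)=\int_{\mathbf C^m}e^{i\xi\cdot x}d\mu(\xi),\qquad\|g\|_s=\inf_\mu\int e^{\Phi_s}d|\mu|<\infty. \tag{3}$$

Since $\Phi_s$ is subadditive, $\|g_1g_2\|_s\le\|g_1\|_s\|g_2\|_s$. Also $\|\partial_jg\|_s\le\|g\|_{s+1}$ and $\|g\|_{C^s(K)}\le C\|g\|_s$.

From now on we assume only that $q_0$ is the restriction of a function in $\mathcal A_6$. By Appendix 1, under the hypothesis of Theorem 1 this holds with $\omega(t)=\sigma t$ and a suitable $K$. Constants may depend on $\Omega,K,\omega,q_0,M$ and the frequencies.

If $\zeta\cdot\zeta=z$, then $e^{-i\zeta\cdot x}(\Delta+z)e^{i\zeta\cdot x}=\Delta_\zeta$, where $\Delta_\zeta=\Delta+2i\zeta\cdot\nabla$. The symbol of $-\Delta_\zeta$ is $p(\xi)=\xi\cdot\xi+2\zeta\cdot\xi$. For large $|\zeta|$ we have $|\operatorname{Im}\zeta|\ge|\zeta|/2$.

**Lemma 1** *Let $s=5$ or $6$, let $\zeta\cdot\zeta=z$, and let $|\zeta|$ be large. For every $g\in\mathcal A_s$ there is $y\in\mathcal A_s$ with*

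$$(\Delta_\zeta-q_0)y=g,\qquad\|y\|_s\le C|\zeta|^{-1}\|g\|_s.$$

**Proof.** By iteration it suffices to treat $q_0=0$. We average over circles, as in the construction of fundamental solutions [Ho, Section 7.3].

For each $\xi\in\mathbf C^m$ we choose $\eta\in\mathbf C^m$ and $\gamma\in\mathbf C$ with two properties. The polynomial $\lambda\mapsto p(\xi+\lambda\eta)$ has a coefficient of modulus at least $|\zeta|/2$, and

$$\Phi_s(\xi+\lambda\eta)\le\Phi_s(\xi)+\operatorname{Re}(\gamma\lambda)+C,\qquad|\lambda|\le3. \tag{4}$$

If $|\xi+\zeta|\ge|\zeta|/4$, take $\eta=\overline{(\xi+\zeta)}/|\xi+\zeta|$ and $\gamma=0$. The linear coefficient is $2|\xi+\zeta|$, and (4) follows from subadditivity.

If $|\xi+\zeta|<|\zeta|/4$, take $\eta=|\zeta|^{1/2}e_1$, so that the leading coefficient is $|\zeta|$. Now $|\operatorname{Im}\xi|\ge|\zeta|/4$. Hence the real Hessians of $H$ and of $|\cdot|$ are $O(|\zeta|^{-1})$ within distance $3|\eta|$ of $\xi$. The concave function $\omega(t)+s\log(1+t)$ lies below its right tangent at $t=|\xi|$, whose slope is nonnegative and bounded. Taylor's formula now gives (4), with $\operatorname{Re}(\gamma\lambda)$ the sum of the linear terms.

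One of the circles $|\lambda|=1,2,3$ is at distance at least $1/2$ from the roots of $p(\xi+\lambda\eta)$, of which there are at most two. On that circle $|\lambda-\lambda_j|\ge c(1+|\lambda_j|)$ for each root $\lambda_j$. So the modulus of the polynomial dominates all its coefficients there, and $|p(\xi+\lambda\eta)|\ge c|\zeta|$. Let $y_\xi$ be the mean over this circle of

$$-e^{-\gamma\lambda}e^{i(\xi+\lambda\eta)\cdot x}/p(\xi+\lambda\eta).$$

The mean value property gives $\Delta_\zeta y_\xi=e^{i\xi\cdot x}$, and (4) gives $\|y_\xi\|_s\le C|\zeta|^{-1}e^{\Phi_s(\xi)}$. All choices can be made Borel in $\xi$. Put $y=\int y_\xi\,d\mu(\xi)$, with $\mu$ as in (3). □

Taking $g=q_0$, we obtain solutions of $(-\Delta+q_0)u_0=zu_0$ in the interior of $K$ of the form

$$u_0=e^{i\zeta\cdot x}a,\qquad\|a-1\|_6\le C|\zeta|^{-1}. \tag{5}$$

Fix a large constant $\rho_0$. Two solutions $u_0=e^{i\zeta\cdot x}a$ and $v=e^{i\zeta'\cdot x}b$ of this equation form an *admissible pair for $z$* if

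$$\zeta\cdot\zeta=\zeta'\cdot\zeta'=z,\qquad|\zeta|,|\zeta'|\ge\rho_0,\qquad\|a-1\|_5,\ \|b-1\|_5\le1/5.$$

For such a pair $\|ab-1\|_5\le1/2$.

**Lemma 2** *(a) For every $\xi\in\mathbf C^m$ there is an admissible pair for $z$ with $\zeta+\zeta'=\xi$ and $|\zeta|+|\zeta'|\le4|\xi|+C$.*

*(b) For large $\tau$ there are admissible pairs $(u_{nl},v_{nl})$ for $z_n$, $n=1,2$, $l=1,\dots,2m$, with $\zeta'=-\zeta$ and $|\zeta|\le2\tau$, such that*

$$\Big\|\sum_{n,l}(-1)^nu_{nl}v_{nl}\Big\|_5\le C\tau^{-3}, \tag{6}$$

$$\sum_{n,l}(-1)^n\partial_jv_{nl}\,\partial_ku_{nl}=2(z_2-z_1)\delta_{jk}+O(\tau^{-1})\quad\text{uniformly on }K. \tag{7}$$

**Proof.** (a) As $m\ge3$, there are a real unit vector $n_1$ with $n_1\cdot\xi=0$ and a complex unit vector $n_2$ with $n_2\cdot\xi=n_2\cdot n_1=0$. Put

$$t=|\xi|+\rho_0,\qquad\eta=tn_2+\big(z-\xi\cdot\xi/4-t^2n_2\cdot n_2\big)^{1/2}n_1.$$

Then $t\le|\eta|\le3t/2+|z|^{1/2}$. Use (5) with $\zeta=\xi/2+\eta$ and $\zeta'=\xi/2-\eta$.

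(b) Let $l$ enumerate the vectors

$$\zeta_{nl}=(\tau^2+z_n)^{1/2}e_k\pm i\tau e_{k+1},\qquad k=1,\dots,m,\quad e_{m+1}=e_1.$$

Then $\sum_l\zeta_{nl}\otimes\zeta_{nl}=2z_nI$ and $|\zeta_{2l}-\zeta_{1l}|\le C\tau^{-1}$. We now omit the index $l$. Take $a_1$ from (5) and put $a_2=a_1+y$, where

$$(\Delta_{\zeta_2}-q_0)y=-2i(\zeta_2-\zeta_1)\cdot\nabla a_1.$$

The right side is $O(\tau^{-2})$ in $\mathcal A_5$, so Lemma 1 gives $\|a_2-a_1\|_5\le C\tau^{-3}$. Construct $b_1,b_2$ in the same way for $-\zeta_1,-\zeta_2$. This proves (6). Next,

$$\partial_jv\,\partial_ku-\zeta_j\zeta_k=\zeta_j\zeta_k(ab-1)+i\zeta_ka\,\partial_jb-i\zeta_jb\,\partial_ka+\partial_jb\,\partial_ka,$$

where $\zeta_j,\zeta_k$ denote components. By the estimates above, the right side changes by $O(\tau^{-1})$ from $n=1$ to $n=2$. This proves (7). □

## 3 Second-order expansion of Green's identity

The data enter only through the inequality

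$$\Big|\int_\Omega fuv\,dx\Big|\le C\delta\,\|u\|_{H^1(\Omega)}\|v\|_{H^1(\Omega)}, \tag{8}$$

where $u$ solves (1) and $v$ solves the same equation with $q_0$. For the data i. and $z=z_1,z_2$, it follows from the identity $\int fuv=\langle(\Lambda_z^q-\Lambda_z^{q_0})u,v\rangle$.

We first absorb the oscillating part of $f$ into a positive factor. Below $\|\cdot\|$ is the $L^2$-norm and $T$ is a large parameter. Constants written $C$ do not depend on $T$.

Let $P$ be the Fourier multiplier $\psi(\xi/T)$, where $\psi$ is smooth and radial, $0\le\psi\le1$, $\psi=1$ for $|\xi|\le1$ and $\psi=0$ for $|\xi|\ge2$. The operator $J=\Delta^{-1}(1-P)$ is the convolution with $k_T(x)=T^{m-2}k(Tx)$. The real kernel $k$ satisfies $k,\nabla k\in L^1$. It is smooth outside the origin and rapidly decreasing with all derivatives. For large $T$ the equation

$$w=J\big(f(1+w)\big)$$

therefore has a unique solution in $L^2\cap L^\infty$, and this solution is real. Put

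$$h=1+w,\qquad F=fh,\qquad\varepsilon=\|w\|,\qquad\ell=\|PF\|,\qquad d=\varepsilon+\ell.$$

Then $d\le C$ and

$$\Delta w=F-PF,\qquad\|w\|_{L^\infty}\le CT^{-2},\qquad\|\nabla w\|_{L^\infty}\le CT^{-1}. \tag{9}$$

Write $E=\|f\|_{H^{-2}}$. From $f=F-fw$, $\varepsilon\le2\|Jf\|$ and $\ell\le\|Pf\|+C\varepsilon$ we get

$$\|F\|_{H^{-2}}\le d,\qquad E\le Cd,\qquad d\le C_TE. \tag{10}$$

The Fourier transform of $w$ vanishes for $|\xi|<T$. Hence $\vartheta=\Delta^{-1}w$ satisfies

$$\|\nabla\vartheta\|\le\varepsilon/T,\qquad\|\partial_j\partial_k\vartheta\|\le\varepsilon. \tag{11}$$

Fix $\chi\in C_0^\infty(\operatorname{int}K)$ equal to 1 on a neighbourhood $\Omega'$ of $\overline\Omega$. As $F$ is supported in $\overline\Omega$, outside $\Omega'$ we have $w=(\chi'k_T)*F$. Here $\chi'$ is a fixed smooth function that vanishes near 0 and equals 1 outside a small ball. Since $\|(1-\Delta)(\chi'k_T)\|_{L^1}\le C/T$,

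$$\|w\|_{L^2(\mathbf R^m\setminus\Omega')}\le Cd/T. \tag{12}$$

**Lemma 3** *Assume (8) for the frequency $z$, and let $\rho_0$ and $T$ be large. For an admissible pair put $\xi=\zeta+\zeta'$, $\rho=|\zeta|+|\zeta'|$ and*

$$Q(u_0,v)=\int_{\Omega'}\Big(\tfrac12w^2\Delta(u_0v)-4\sum_{j,k}\partial_jv\,\partial_ku_0\;w\,\partial_j\partial_k\vartheta\Big)dx.$$

*Then*

$$\Big|\int Fu_0v\,dx+Q(u_0,v)\Big|\le C\rho^5e^{H(\xi)}d\,(\varepsilon/T+\ell)+C\rho^3e^{D\rho}\delta. \tag{13}$$

**Proof.** Put $\varphi=\log h$, $g=PF/h$, $\nabla_\zeta=\nabla+i\zeta$ and $Y=-2\chi\nabla_\zeta a$. Note that $\|g\|_{L^\infty}\le C$, $\|g\|\le2\ell$ and $\|Y\|_{C^1}\le C\rho$. By (9), the function $u=he^{i\zeta\cdot x}(a+W)$ solves (1) in $\Omega$ if

$$\Delta_\zeta W=Y\cdot\nabla\varphi+\chi\big(q_0W+g(a+W)-2\nabla\varphi\cdot\nabla_\zeta W\big). \tag{14}$$

We solve (14) with Hähner's operator [Ha]. Take a cube of fixed side $2L$ that contains $K$ in its interior and has its first edge parallel to $\operatorname{Im}\zeta$. In the coordinates of the cube, use Fourier series with frequencies $\kappa\in(\pi/L)(\mathbf Z^m+e_1/2)$. For these $|\operatorname{Im}p(\kappa)|\ge c|\zeta|$, and $|p(\kappa)|\ge|\kappa|^2/2$ when $|\kappa|\ge4|\zeta|$. Division by $-p$ thus gives a right inverse $G:L^2\to H^2$ of $\Delta_\zeta$ on the cube. With $[W]=|\zeta|\,\|W\|+\|\nabla W\|$ we have

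$$[Gy]\le C\|y\|,\qquad[G\partial_jy]\le C|\zeta|\,\|y\|$$

for $y$ supported in $K$.

The terms on the right of (14) that contain $W$ have norm at most $C(\rho_0^{-1}+T^{-1})[W]$, so the Neumann series converges. Writing $Y\cdot\nabla\varphi=\operatorname{div}(\varphi Y)-\varphi\operatorname{div}Y$, we obtain a solution $W\in H^2$ with

$$[W]\le C\rho^2d,\qquad\|\Delta W-Y\cdot\nabla\varphi\|\le C\rho^3d. \tag{15}$$

Let $\beta=\chi e^{i\xi\cdot x}b$, so that $\|\beta\|_{C^k}\le C\rho^ke^{H(\xi)}$ for $k\le3$. Inequality (8) gives

$$\Big|\int Fu_0v+\int F\beta W\Big|\le C\rho^3e^{D\rho}\delta.$$

It remains to prove that $\int F\beta W\approx Q(u_0,v)$, where $\approx$ means equality up to the first term on the right of (13). Put $X=2(\nabla\beta-i\zeta\beta)$. By (9) and (14),

$$\begin{aligned}\int F\beta W\approx\int w\,\Delta(\beta W)={}&\int w\beta\,Y\cdot\nabla\varphi+\int w\,X\cdot\nabla W\\&+\int wW(\Delta\beta+\chi q_0\beta)+\int w\beta\chi\big(g(a+W)-2\nabla\varphi\cdot\nabla_\zeta W\big).\end{aligned}$$

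The fourth integral is $\approx0$ by (9), (15) and $\|g\|\le2\ell$. The third is $\approx0$ as well: write $w=\operatorname{div}\nabla\vartheta$, integrate by parts once, and use (11).

In the first integral $w\nabla\varphi=\nabla(w-\varphi)$ and $w-\varphi=w^2/2+O(|w|^3)$. Therefore

$$\int w\beta\,Y\cdot\nabla\varphi\approx-\frac12\int w^2\operatorname{div}(\beta Y). \tag{16}$$

For the second integral we use Rellich's identity,

$$\int\big(\Delta\vartheta\,X\cdot\nabla W+\Delta W\,X\cdot\nabla\vartheta\big)=\sum_{j,k}\int(\delta_{jk}\operatorname{div}X-\partial_jX_k-\partial_kX_j)\,\partial_j\vartheta\,\partial_kW.$$

Its right side is $\approx0$ by (11) and (15). The same bounds, one more integration by parts, and $\|\varphi-w\|\le CT^{-2}\varepsilon$ give

$$\int w\,X\cdot\nabla W\approx-\int(Y\cdot\nabla\varphi)(X\cdot\nabla\vartheta)\approx\sum_{j,k}\int X_jY_k\,w\,\partial_j\partial_k\vartheta. \tag{17}$$

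By (12), the last integrals in (16) and (17) may be restricted to $\Omega'$. There $X_jY_k=-4\partial_jv\,\partial_ku_0$ and $\beta Y=-2v\nabla u_0$. Finally $\operatorname{div}(v\nabla u_0)=\frac12\Delta(u_0v)$, because $u_0$ and $v$ solve the same equation. □

## 4 Stability for the frequency-domain and time-domain data

For $x\ge0$ define

$$\Theta(x)=\sup_{t\ge0}\,e^{-\omega(t)}\min\big(\delta e^{4Dt},x\big).$$

This function is nondecreasing, $\Theta(x)\ge\min(\delta,x)$, and $\Theta(Cx)\le C\Theta(x)$ for $C\ge1$.

**Proposition 1** *Let $q_0\in\mathcal A_6$ and $\|q\|_{L^\infty}\le M$. If (8) holds for two frequencies $z_1\ne z_2$, then $E^2\le C\Theta(E)$.*

**Proof.** Since $E$ is bounded, we may assume that $\delta$ is small. Then $E$ is small, uniformly in $q$, by Alessandrini's argument [Al]. Indeed, the usual exponential solutions with $|\zeta|$ of order $t$ have remainders $O(1/t)$ in $L^2$. So (8) gives $|\widehat f(\xi)|\le C/t+C_t\delta$ for real $|\xi|\le t$ and all large $t$, while $f$ is bounded in $L^2$. By (10), $d\to0$ as $\delta\to0$ for each fixed $T$.

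<u>One frequency.</u> Let

$$N=\sup_{\xi\in\mathbf C^m}e^{-\Phi_5(\xi)}\Big|\int Fe^{i\xi\cdot x}dx\Big|<\infty,$$

so that $|\int Fr|\le N\|r\|_5$ for all $r\in\mathcal A_5$. Given $\xi$, take the pair of Lemma 2(a) for $z_1$. From $e^{i\xi\cdot x}=u_0v-e^{i\xi\cdot x}(ab-1)$ we get

$$\Big|\int Fe^{i\xi\cdot x}\Big|\le\Big|\int Fu_0v\Big|+\tfrac12Ne^{\Phi_5(\xi)}.$$

We estimate $\int Fu_0v$ in two ways. The first uses Lemma 3 and $|Q|\le C\rho^2e^{H(\xi)}\varepsilon^2$. The second uses $\|F\|_{H^{-2}}\le d$ and $\|\chi u_0v\|_{H^2}\le C\rho^2e^{H(\xi)}$. Together they give

$$\Big|\int Fu_0v\Big|\le C(1+|\xi|)^5e^{H(\xi)}\Big(d^2+\min\big(\delta e^{4D|\xi|},d\big)\Big).$$

Taking the supremum over $\xi$, and then using Plancherel's formula, we obtain

$$N\le C\big(d^2+\Theta(d)\big),\qquad\ell\le C_TN. \tag{18}$$

The first constant is independent of $T$.

<u>Two frequencies.</u> Apply Lemma 3 to the pairs of Lemma 2(b), and add the results with the signs $(-1)^n$. By (6), the terms $\int Fu_{nl}v_{nl}$ contribute at most $C\tau^{-3}N$. By (6), (7), (11) and $\Delta\vartheta=w$,

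$$\sum_{n,l}(-1)^nQ(u_{nl},v_{nl})=-8(z_2-z_1)\int_{\Omega'}w^2dx+O(\tau^{-1}\varepsilon^2).$$

Since $w$ is real, (12) gives $\int_{\Omega'}w^2\ge\varepsilon^2-C\varepsilon d/T$. With (18) this yields

$$8|z_2-z_1|\,\varepsilon^2\le C\tau^{-1}\big(d^2+\Theta(d)\big)+C_\tau\big(d^2/T+d\ell+\delta\big),$$

where $C$ is independent of $\tau$ and $T$, and $C_\tau$ is independent of $T$. Fix first $\tau$ and then $T$ so large that

$$\varepsilon^2\le d^2/4+C\big(\Theta(d)+d\ell+\delta\big).$$

Now $d^2\le2\varepsilon^2+2d\ell$, and (18) gives $d\ell\le C(d^3+\Theta(d))$. Hence $d^2\le C(d^3+\Theta(d)+\delta)$.

The cubic term is absorbed because $d$ is small. If $\delta\le d$, then $\delta\le\Theta(d)$. If $\delta>d$, then $d^2\le d\le\Theta(d)$. In both cases $d^2\le C\Theta(d)$, and (10) completes the proof. □

We turn to Theorem 1, where $\omega(t)=\sigma t$.

<u>Data i.</u> Let $\alpha=\sigma/(4D)\in(0,1]$. From $\min(x,y)\le x^\alpha y^{1-\alpha}$ we get

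$$\Theta(E)\le\delta^\alpha E^{1-\alpha}. \tag{19}$$

Proposition 1 then gives $E^{1+\alpha}\le C\delta^\alpha$, which is (2).

<u>Data ii.</u> The potentials are real, so $\delta(\overline z)=\delta(z)$. Apply the preceding case to $z$ and $\overline z$.

<u>Data iii.</u> We show that (8) holds for any fixed $z$. Let $\mathcal W=L^2(0,t_0;H^1(\Omega))\cap H^1(0,t_0;L^2(\Omega))$. Let $U,V\in\mathcal W$ solve the heat equations with the potentials $q$ and $q_0$, respectively, and zero initial data. Green's formula gives

$$\Big|\int_0^s\!\!\int_\Omega f\,U(t)V(s-t)\,dx\,dt\Big|\le C\delta\|U\|_{\mathcal W}\|V\|_{\mathcal W},\qquad0<s\le t_0. \tag{20}$$

We use the null controllability theorem of Fursikov and Imanuvilov [FI]. For the Dirichlet heat equation in a ball with a bounded potential, any $L^2$ state can be driven to zero in any positive time by an $L^2$ source in any given nonempty open subset. The norm of the source is at most a constant times that of the state, and the constant depends on the potential only through its bound.

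Let $u,v$ be as in (8). Take a ball $B\supset\overline\Omega$, extend $q$ by zero, and extend $u$ to $H^1_0(B)$. Drive this state to zero at time $t_0/4$ by a source in $B\setminus\overline\Omega$. Subtract the resulting trajectory, continued by zero, from $e^{-zt}u$ in $\Omega$. This gives a solution $U$ with

$$U(0)=0,\qquad U(t)=e^{-zt}u\ \text{ for }t\ge t_0/4,\qquad\|U\|_{\mathcal W}\le C\|u\|_{H^1}.$$

Construct $V$ from $v$ in the same way. For $t_0/2\le s\le t_0$, the integral in (20) multiplied by $e^{zs}$ is an affine function of $s$ with slope $\int fuv$. Comparing $s=t_0/2$ with $s=t_0$ gives (8). Proposition 1 and (19) now apply, and Theorem 1 is proved.

## 5 Generalizations

### 5.1 Non-analytic potentials.

Let $0<\delta<1/2$, and split the supremum defining $\Theta$ at $t=|\log\delta|/(8D)$. For each of the data i.–iii., Proposition 1 gives

$$\|q-q_0\|_{H^{-2}}\le C\Big(\delta^{1/4}+\exp\big(-\omega(|\log\delta|/(8D))\big)\Big). \tag{21}$$

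Take $K$ to be a ball, and use the Fourier inversion formula for a compactly supported extension of $q_0$.

If $q_0\in C^\infty(\overline\Omega)$, we may take $\omega(t)=k\log(1+t)$. The error is then $O(|\log\delta|^{-k})$ for every $k$, although $q$ is only bounded. By Theorem 2(b) this is false for one frequency.

If $q_0$ is of Gevrey order $s>1$ near $\overline\Omega$, we may take $\omega(t)=ct^{1/s}$. The error is then $O(\exp(-c|\log\delta|^{1/s}))$. No assumption on the convex hull is needed in either case.

### 5.2 One frequency and the mean value.

The second frequency can be replaced by a single number, or even by an upper bound for it.

**Proposition 2** *Let $q_0$, $q$ and $\theta$ be as in Theorem 1, and let $\delta=\delta(z)$ for one fixed $z$. Then*

$$\|q-q_0\|_{H^{-1}}^2\le C\Big(\max\Big\{\int_\Omega(q-q_0)\,dx,\,0\Big\}+\delta^{2\theta}\Big).$$

**Proof.** We may assume that $\delta$ is small. Estimate (18) used only one frequency. Since $f=F-Fw/h$, formula (9) gives

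$$\int f=\int F+\int h^{-2}|\nabla w|^2-\int h^{-1}w\,PF.$$

By (18), the first and last terms are at most $C(d^2+\Theta(d))$ in modulus. Also $d^2\le2\varepsilon^2+2d\ell$ and (18) give $d^2\le4\varepsilon^2+C_T\Theta(E)$ when $d$ is small. Furthermore,

$$\varepsilon\le T^{-1}\|\nabla w\|,\qquad h^{-2}=1+O(T^{-2}),\qquad\|\nabla w-\nabla Jf\|\le CT^{-1}\varepsilon.$$

Therefore

$$\Big|\int f\,dx-\|\nabla Jf\|^2\Big|\le CT^{-2}\|\nabla Jf\|^2+C_T\Theta(E). \tag{22}$$

From $f=\Delta w+PF-fw$ we also have

$$\|f\|_{H^{-1}}^2\le C_T\big(\|\nabla Jf\|^2+\Theta(E)\big). \tag{23}$$

Fix a large $T$ and combine (22), (23) and (19). Since $E\le\|f\|_{H^{-1}}$, Young's inequality finishes the proof. □

Thus, among the potentials bounded by $M$ that fit noisy data of $q_0$ at one frequency, any one whose integral does not exceed that of $q_0$ is Hölder-close to $q_0$. Minimizing the linear functional $\int q$ is enough to regularize the problem.

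### 5.3 The acoustic equation.

**Proposition 3** *Let $n_0$ be real and satisfy the hypothesis on $q_0$ in Theorem 1. Let $n$ be real with $\|n\|_{L^\infty}\le M$, and let $0<k_1<k_2$. Suppose that the Dirichlet-to-Neumann maps of $\Delta+k_j^2n$ and $\Delta+k_j^2n_0$ are defined and differ by at most $\delta$ for $j=1,2$. Then $\|n-n_0\|_{H^{-1}}\le C\delta^\theta$.*

**Proof.** Again we may assume that $\delta$ is small. Put $f_0=n_0-n$ and $\Theta_0=\Theta(\|f_0\|_{H^{-2}})$. Apply (22) with $z=0$ and $f=k_j^2f_0$, and divide by $k_j^2$:

$$\Big|\int f_0\,dx-k_j^2\|\nabla Jf_0\|^2\Big|\le CT^{-2}\|\nabla Jf_0\|^2+C_T\Theta_0,\qquad j=1,2.$$

For large $T$, subtraction gives $\|\nabla Jf_0\|^2\le C\Theta_0$. Now use (23) and (19). □

## 6 Appendix 1

Here we show that a potential satisfying the hypothesis of Theorem 1 belongs to $\mathcal A_6$ with $\omega(t)=\sigma t$.

Convex bodies can be approximated by smooth strictly convex ones. So we can choose $K$ as in Section 2, and a smooth bounded convex domain $\mathcal O\subset\mathbf C^m$, such that $q_0$ is holomorphic near $\overline{\mathcal O}$ and $\mathcal O$ contains

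$$K_\sigma=\{x\in\mathbf C^m:\operatorname{dist}(x,K)\le\sigma\}.$$

Note that $\max_{K_\sigma}|e^{i\xi\cdot x}|=e^{H(\xi)+\sigma|\xi|}$.

Let $n(y)$ be the complex conjugate of the exterior unit normal at $y\in\partial\mathcal O$. Then $\operatorname{Re}\,n(y)\cdot(y-x)\ge c>0$ for $x\in K_\sigma$. By the Cauchy–Leray formula for convex domains [Ra, Chapter IV], there is a finite complex measure $\lambda$ on $\partial\mathcal O$ such that

$$q_0(x)=\int_{\partial\mathcal O}\frac{d\lambda(y)}{(n(y)\cdot(y-x))^m}=\int_{\partial\mathcal O}\int_0^\infty\frac{t^{m-1}}{(m-1)!}\,e^{-tn(y)\cdot y}\,e^{tn(y)\cdot x}\,dt\,d\lambda(y).$$

This is a representation (3) with $i\xi=tn(y)$. Since $|e^{-tn(y)\cdot y}|\,e^{H(\xi)+\sigma|\xi|}\le e^{-ct}$, all the norms $\|q_0\|_s$ are finite.

## 7 Appendix 2

This appendix contains the examples for Theorem 2.

<u>(a)</u> Fix a real nonzero $\chi_0\in C_0^\infty(\Omega)$ and put

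$$h=1+\nu^{-2}\chi_0\cos\nu x_1,\qquad q_\nu=\Delta h/h.$$

The potentials $q_\nu$ are uniformly bounded. Testing against $\chi_0\cos\nu x_1$ gives $\|q_\nu\|_{H^{-2}}\ge c\nu^{-2}$.

The substitution $u=h\widetilde u$ preserves the Cauchy data and turns (1) into $\operatorname{div}(h^2\nabla\widetilde u)+zh^2\widetilde u=0$. For large $\nu$ its Dirichlet problem is uniquely solvable. Moreover $\|\widetilde u-u_0\|_{H^1}\le C\nu^{-2}\|u_0\|_{H^1}$, where $u_0$ is the free solution with the same boundary value. For any free solution $v$,

$$\langle(\Lambda_z^{q_\nu}-\Lambda_z^0)u_0,v\rangle=\int_\Omega(h^2-1)(\nabla\widetilde u\cdot\nabla v-z\widetilde uv)\,dx.$$

Replacing $\widetilde u$ by $u_0$ costs $O(\nu^{-4})\|u_0\|_{H^1}\|v\|_{H^1}$. The remaining integral has the same bound, by interior regularity and two integrations by parts in the term linear in $h-1$. Hence $\delta(z)\le C_z\nu^{-4}$.

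<u>(b)</u> We prescribe Simon's $A$-function [Si], which was applied to radial boundary problems in [DKN]. Let $\eta>0$ be small and fixed, and put

$$A(t)=\eta\,e^{-\nu(t-1)^2}\cos\nu t,\qquad\nu\ge1.$$

On the set $0\le x\le t$ consider the equation

$$B(t,x)=A(t)+\int_0^x\!\!\int_y^tB(s,y)B(t+y-s,y)\,ds\,dy. \tag{24}$$

The bilinear term is bounded in the norm $\sup e^{2t}(1+t)^2|B(t,x)|$, and $A$ has norm at most $C\eta$ uniformly in $\nu$. The contraction principle gives a continuous solution with $B-A=O(\eta^2)$ in this norm.

Define the radial potential $q_\nu(r)=r^{-2}B(x,x)$, where $x=-\log r$. It is real and bounded by $C\eta$, so $0$ is not a Dirichlet eigenvalue. For $\kappa>0$ let

$$a(x)=\int_x^\infty B(t,x)e^{-2\kappa(t-x)}dt.$$

Equation (24) gives $-a'+2\kappa a+a^2=B(x,x)$. Hence $y(x)=\exp(-\kappa x-\int_0^xa)$ solves $y''=(\kappa^2+B(x,x))y$.

Take $\kappa=l+(m-2)/2$ and a spherical harmonic $Y_l$ of degree $l$. Then $r^{1-m/2}y(-\log r)Y_l$ is a bounded solution of (1) with $z=0$. So $\Lambda_0^{q_\nu}-\Lambda_0^0$ acts on $Y_l$ as multiplication by

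$$a(0)=\int_0^\infty A(t)e^{-2\kappa t}dt.$$

Write $\cos\nu t=\operatorname{Re}e^{i\nu t}$ and move the contour to $[0,i/2]\cup(i/2+\mathbf R_+)$. This gives $|a(0)|\le Ce^{-\nu/4}$ uniformly in $\kappa$, and so $\delta(0)\le Ce^{-\nu/4}$.

Finally, test $q_\nu$ against $r^{2-m}(\chi_1A)(-\log r)$, where $0\le\chi_1\in C_0^\infty(\mathbf R_+)$ equals 1 near $t=1$. This function has $H^2$-norm at most $C\nu^2$. The pairing is at least $(c\eta^2-C\eta^3)\nu^{-1/2}$. For small $\eta$ it follows that $\|q_\nu\|_{H^{-2}}\ge c\nu^{-3}$.
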